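\documentclass[11pt]{article}
\usepackage[scale=.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathbf s}
\newcommand{\bi}{\mathbf i}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Short proofs of the occupation time limit theorems\\ for superprocesses in random environments}
\author{Claude}
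\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a superprocess on $\R^d$, started from Lebesgue measure, in a white-in-time Gaussian environment whose spatial covariance is at most $\eps(|x-y|^{-\alpha}\wedge 1)$, with $\alpha>2$ and $\eps$ small. Fan, Hong and Xiong proved a quenched strong law of large numbers for $\int_0^T X_s\,ds$ when $d\geq 3$. We obtain their theorem directly from the martingale problem, through one self-bounding inequality for the mass of a unit cube. When $d\geq 5$ we deduce the quenched central limit theorem from the law of large numbers, using second moments only. The limiting variance is the expectation of the random variance in their statement, and we show that this correction is necessary.
\end{abstract}

\section{Introduction}\label{s1}

Super-Brownian motion, which goes back to Watanabe \cite{Wat68} and Dawson \cite{Daw75}, describes a large population of particles that diffuse and branch critically without influencing one another. Mytnik \cite{M96} introduced a version in which the offspring laws are perturbed by a random field shared by the whole population. This paper gives short proofs of the limit theorems of Fan, Hong and Xiong \cite{FHX} for the time averages of that process.

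We write $\mu(f)=\int f\,d\mu$ and let $\lambda$ be Lebesgue measure. The compactly supported continuous functions on $\R^d$ form the space $C_c$, and $C_c^+$ is its positive cone. The occupation measure of a measure-valued process $X$ is
\[
Y_T:=\int_0^T X_s\,ds .
\]
For super-Brownian motion started from $\lambda$ in $d\geq 3$, Iscoe \cite{Isc86b} showed that $Y_T/T\to\lambda$ vaguely, almost surely. He also found Gaussian fluctuations \cite{Isc86}, of order $T^{1/2}$ when $d\geq 5$. The question is whether these results survive a weak environment.

\medskip
We now define the model. Let $g$ be a bounded covariance function on $\R^d$. Expand it as $g(x,y)=\sum_i e_i(x)e_i(y)$, where the Borel functions $e_i$ are an orthonormal basis of its reproducing kernel Hilbert space. On a filtered space $(\Omega,\cF,\cF_t,\P)$, let $B^1,B^2,\dots$ be independent adapted Brownian motions whose increments after time $s$ are jointly independent of $\cF_s$. The environment is
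\[
W(t,x)=\sum_i e_i(x)B^i_t,\qquad\text{so that}\qquad \E[W(s,x)W(t,y)]=(s\wedge t)\,g(x,y).
\]
We identify $W$ with the sequence $(B^i)$, and set
\[
\theta_sW:=(B^i_{s+\cdot}-B^i_s)_{i\geq1},\qquad \cG_t:=\cF_t\vee\sigma(W),\qquad w(x):=(1+|x|^2)^{-d}.
\]
The superprocess is an $(\cF_t)$-adapted process $X$ with $X_0=\lambda$, such that $t\mapsto wX_t$ is a weakly continuous path of finite measures. It solves the conditional martingale problem of Mytnik and Xiong \cite{MX07}: for every $f\in C_c^2(\R^d)$,
\begin{equation}\label{CMP}
\begin{gathered}
N_t(f):=X_t(f)-X_0(f)-\int_0^t X_s(\tfrac12\Delta f)\,ds-\sum_i\int_0^t X_s(e_if)\,dB^i_s\\
\text{is a continuous $(\cG_t)$-martingale with }\ \langle N(f)\rangle_t=\int_0^t X_s(f^2)\,ds .
\end{gathered}
\end{equation}
Existence, uniqueness and equivalence with Mytnik's original martingale problem are treated in \cite{MX07,CRZ}. Our arguments apply to any solution of \eqref{CMP}. Conditioning on $W$ is indicated by $\P^W$ and $\E^W$.

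\medskip
The long-time behavior depends on the decay of $g$. Mytnik and Xiong \cite{MX07} proved that the local mass vanishes in probability if $d\leq 2$, or if $g$ dominates a positive multiple of $|x-y|^{-2}\wedge1$. In the opposite direction, suppose that $d\geq3$, $\alpha>2$ and
\begin{equation}\label{weak}
g(x,y)\leq\eps\,\rho(x-y)\quad\text{for all }x,y\in\R^d,\qquad\text{where }\rho(z):=|z|^{-\alpha}\wedge1 .
\end{equation}
For small $\eps$, Chen, Ren and Zhao \cite{CRZ} showed that $X_t$ converges in law to a random measure with mean $\lambda$. For the family $g=\kappa(1+|x-y|^2)^{-\alpha/2}$, Hong, Xiong and Xu \cite{HXX} recently showed that a single threshold $\kappa_c$ separates persistence from extinction. The occupation measure under \eqref{weak} was studied in \cite{FHX}, and we know of no other proof of the results there. All our references to \cite{FHX} are to the arXiv version of June 2024.

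\medskip
The first two statements are Theorem 1.2 and Corollary 1.3 of \cite{FHX}. The kernel $g$ need not be nonnegative or translation invariant.

\begin{theorem}[Quenched LLN]\label{tLLN}
For every $d\geq3$ and $\alpha>2$ there is $c=c(d,\alpha)\in(0,1]$ with the following property. If \eqref{weak} holds with $\eps\leq c$, then for almost every $W$,
\[
\P^W\Big(\lim_{T\to\infty}T^{-1}Y_T(\phi)=\lambda(\phi)\ \text{ for all }\phi\in C_c\Big)=1 .
\]
\end{theorem}

\begin{corollary}[Annealed LLN]\label{cLLN}
Under the same hypotheses, $T^{-1}Y_T\to\lambda$ vaguely, $\P$-almost surely.
\end{corollary}

The central limit theorem needs more notation. Let $p_t$ and $P_t$ be the heat kernel and semigroup of $\frac12\Delta$. Under $\Pi_x$, let $\beta$ be a Brownian motion started at $x$. Under $\Pi_{(x,y)}$, let $\beta,\tilde\beta$ be independent Brownian motions started at $x,y$. Put $D_n(t)=\{\bs:0<s_1<\dots<s_n<t\}$, and abbreviate $dB^{i_1}_{s_1}\cdots dB^{i_n}_{s_n}$ to $dB^{\bi}_{\bs}$. For $\phi\in C_c^+$ define
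\begin{equation}\label{defu}
u_t(x):=\sum_{n\geq0}\ \sum_{\bi\in\N^n}\int_{D_n(t)}\Pi_x\Big[\phi(\beta_t)\prod_{j=1}^n e_{i_j}(\beta_{s_j})\Big]\,dB^{\bi}_{\bs},
\qquad V_t(x):=\int_0^t u_r(x)\,dr,
\end{equation}
where the term $n=0$ is $P_t\phi(x)$. We take jointly measurable versions, and write $u_t(x,W)$ and $V_t(x,W)$ when the environment matters. Section \ref{s5} shows that
\begin{equation}\label{condmean}
\E^W[Y_t(\phi)]=\lambda(V_t),\qquad \E^W_{\delta_x}[Y_t(\phi)]=V_t(x),
\end{equation}
where the subscript means that $X_0=\delta_x$. Thus $V_t(x)$ is the conditional mean called $V_1^\phi(t,x)$ in \cite{FHX}. Let $d_2$ denote the quadratic Wasserstein distance, and set
\[
S_T:=T^{-1/2}\big(Y_T(\phi)-\lambda(V_T)\big).
\]

\begin{theorem}[Quenched CLT]\label{tCLT}
Let $d\geq5$ and $\alpha>2$, assume \eqref{weak} with $\eps\leq c(d,\alpha)$, and let $\phi\in C_c^+$ be nonzero. Then
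\[
\sigma(W,\phi)^2:=\lim_{t\to\infty}\lambda(V_t^2)\ \text{ exists in }L^1(\P),\qquad \sigma(\phi)^2:=\E[\sigma(W,\phi)^2]\in(0,\infty),
\]
and
\begin{equation}\label{wass}
\lim_{T\to\infty}\E\Big[d_2\Big(\P^W(S_T\in\cdot\,),\,\cN(0,\sigma(\phi)^2)\Big)^2\Big]=0 .
\end{equation}
In particular, every sequence $T_n\to\infty$ has a subsequence along which $\P^W(S_T\in\cdot\,)\Rightarrow\cN(0,\sigma(\phi)^2)$ for almost every $W$.
\end{theorem}

Averaging over $W$ gives the annealed statement.

\begin{corollary}[Annealed CLT]\label{cCLT}
Under the same hypotheses, $\P(S_T\in\cdot\,)\Rightarrow\cN(0,\sigma(\phi)^2)$ as $T\to\infty$.
\end{corollary}

These results differ from Theorem 1.5 and Corollary 1.6 of \cite{FHX} in the limiting variance, which is stated there to be the random variable $\sigma(W,\phi)^2$. We do not prove that version. It cannot hold, because weak limits are unique and $\sigma(W,\phi)$ is not constant.

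\begin{proposition}\label{pRandom}
In the setting of Theorem \ref{tCLT}, suppose that $g$ is continuous and not identically zero. Then $\sigma(W,\phi)$ is not essentially bounded.
\end{proposition}

The discrepancy comes from a time reversal, as Remark \ref{rForward} explains. We do not treat the fluctuations of $\lambda(V_T)$, which are the subject of \cite[Proposition 1.7]{FHX}.

\medskip
\no{\bf Comparison with earlier proofs.} In \cite{FHX}, the law of large numbers starts from the nonlinear SPDE for the conditional Laplace transform. Moments are extracted by differentiation and the Feynman--Kac formula. They are then bounded by means of an exponential moment estimate, H\"older's inequality with exponent near $1$, and integral estimates that are split by region and by dimension. We replace all of this by one observation: the largest second moment $A$ of the mass of a unit cube satisfies
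\[
A\leq C(1+\eps A).
\]
The whole proof of Theorem \ref{tLLN} is in Sections \ref{s2.1}, \ref{s3} and \ref{s4.1}.

The central limit theorem in \cite{FHX} also uses an SPDE comparison principle and fourth moments. We need neither. Given $W$, we write $S_T$ as the terminal value of a continuous martingale. Its quadratic variation is again a time average of $X$, so the law of large numbers applies to it.

Several ingredients are borrowed. The passage from a variance bound to a strong law is classical and is used in \cite{FHX}. That paper also applies the Dubins--Schwarz theorem, to a different martingale. For the martingale approach to occupation times of branching systems, see Birkner and Z\"ahle \cite{BZ07}. The series \eqref{defu}, its second moment and its derivation by iteration are standard for the parabolic Anderson model \cite{DS80,MT04}. Section \ref{s4.2} is Khas'minskii's argument \cite{Kha59} applied to bridges; such bounds are familiar for directed polymers \cite{Var06}.

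\medskip
\no{\bf Open problems.} (1) Does the quenched convergence in Theorem \ref{tCLT} hold almost surely without passing to a subsequence? (2) Does Theorem \ref{tLLN} hold up to the threshold $\kappa_c$ of \cite{HXX}? That threshold lies beyond the range of bounded second moments, so our method does not reach it.

\medskip
\no{\bf Organization of the paper.} Section \ref{s2} derives both theorems from four lemmas. Section \ref{s3} records the mild form of \eqref{CMP} and its first two moments. The lemmas are proved in Sections \ref{s4}--\ref{s6}, and Proposition \ref{pRandom} in Section \ref{s7}.

\section{Proofs of the main theorems}\label{s2}

From here on $d\geq3$, $\alpha>2$, and \eqref{weak} holds with $\eps\leq c\leq1$. The constant $c(d,\alpha)$ is chosen in Section \ref{s4}. Since $g(x,x)\leq1$, the Cauchy--Schwarz inequality gives $|g(x,y)|\leq\sum_i|e_i(x)e_i(y)|\leq1$.

\medskip
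\no{\bf Convention on constants.} The letter $C$ stands for a finite constant depending only on $d$ and $\alpha$, not necessarily the same at each occurrence. Any further dependence is shown by a subscript.

\subsection{Proof of Theorem \ref{tLLN}}\label{s2.1}

The only input is the following decay of correlations, proved in Section \ref{s4.1}.

\begin{lemma}\label{lCov}
There is $\delta=\delta(\alpha)\in(0,1)$ such that for all $\phi\in C_c^+$ and $t,h\geq0$,
\[
\E X_t(\phi)=\lambda(\phi),\qquad \big|\Cov\big(X_t(\phi),X_{t+h}(\phi)\big)\big|\leq C_\phi(1+h)^{-\delta}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tLLN} and Corollary \ref{cLLN} assuming Lemma \ref{lCov}]
Let $\phi\in C_c^+$. Integrating the covariance over $[0,T]^2$ gives
\begin{equation}\label{L2}
\E\big[(T^{-1}Y_T(\phi)-\lambda(\phi))^2\big]\leq C_\phi T^{-\delta}.
\end{equation}
This is summable along $T_n=n^{2/\delta}$, so $T_n^{-1}Y_{T_n}(\phi)\to\lambda(\phi)$ almost surely. As $Y_T(\phi)$ increases with $T$ and $T_{n+1}/T_n\to1$, the convergence holds along all $T\to\infty$. Apply this to a countable subset of $C_c^+$ that determines vague convergence to get Corollary \ref{cLLN}. An event of $\P$-probability one has $\P^W$-probability one for almost every $W$, which gives Theorem \ref{tLLN}.
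\end{proof}

\subsection{Proof of Theorem \ref{tCLT}}\label{s2.2}

For a measurable function $H(x,W)$, put $\|H\|_p^p=\E\int|H(x,W)|^p\,dx$, and let $\mathbb L^p$ be the corresponding space. The measure $X_s$ has mean $\lambda$ and is independent of $\theta_sW$, which has the law of $W$. Hence
\begin{equation}\label{indep}
\E\,X_s\big(|H(\cdot,\theta_sW)|\big)=\|H\|_1 .
\end{equation}
The martingales in \eqref{CMP} define an orthogonal $(\cG_t)$-martingale measure $N(ds,dx)$ with intensity $X_s(dx)\,ds$; see \cite[Chapter 2]{Wal86}. Every measurable function of $(s,x,W)$ is $(\cG_t)$-predictable, because $W$ is $\cG_0$-measurable. So if $\int_0^T\|H_s\|_2^2\,ds<\infty$, then by \eqref{indep}
\begin{equation}\label{defM}
M_t=\int_0^t\!\!\int H_s(x,\theta_sW)\,N(ds,dx),\qquad t\leq T,
\end{equation}
is a continuous $(\cG_t)$-martingale with
\begin{equation}\label{iso}
\langle M\rangle_t=\int_0^tX_s\big(H_s(\cdot,\theta_sW)^2\big)\,ds,\qquad \E M_t^2=\int_0^t\|H_s\|_2^2\,ds .
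\end{equation}
The next three lemmas are proved in Sections \ref{s4.2}, \ref{s5} and \ref{s6}.

\begin{lemma}\label{lBridge}
The series in \eqref{defu} converges in $L^2(\P)$, and $\E[u_t(x)^2]\leq2\,(P_t\phi(x))^2$.
\end{lemma}

\begin{lemma}\label{lRep}
For each $T>0$, almost surely,
\[
Y_T(\phi)=\lambda(V_T)+\int_0^T\!\!\int V_{T-s}(x,\theta_sW)\,N(ds,dx).
\]
\end{lemma}

\begin{lemma}\label{lErg}
If $H\in\mathbb L^1$, then $T^{-1}\int_0^TX_s\big(H(\cdot,\theta_sW)\big)\,ds\to\E\lambda(H)$ in $L^1(\P)$ as $T\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tCLT} assuming Lemmas \ref{lBridge}--\ref{lErg}]
Lemma \ref{lBridge} gives $\|u_t\|_2\leq C_\phi(1+t)^{-d/4}$, which is integrable because $d\geq5$. So $V_t$ converges in $\mathbb L^2$ to $V_\infty:=\int_0^\infty u_t\,dt$, and $V_t^2\to V_\infty^2$ in $\mathbb L^1$. Thus $\sigma(W,\phi)^2=\lambda(V_\infty^2)$, and $\sigma^2:=\sigma(\phi)^2=\|V_\infty\|_2^2$ is finite. It is positive since $\E V_\infty=\int_0^\infty P_t\phi\,dt>0$.

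By Lemma \ref{lRep}, $S_T=M_T$ for the martingale \eqref{defM} with $H_s=T^{-1/2}V_{T-s}$. By \eqref{iso}, \eqref{indep} and Lemma \ref{lErg},
\[
\E\big|\langle M\rangle_T-\sigma^2\big|\leq\frac1T\int_0^T\|V_r^2-V_\infty^2\|_1\,dr+\E\Big|\frac1T\int_0^TX_s\big(V_\infty(\cdot,\theta_sW)^2\big)\,ds-\sigma^2\Big|\longrightarrow0 .
\]
For fixed $T$, apply the Dubins--Schwarz theorem \cite[Theorems V.1.6 and V.1.7]{RY}. On an extension of the probability space it provides a filtration $(\cH_u)$ with $\cG_0\subset\cH_0$ and an $(\cH_u)$-Brownian motion $b$, such that $\langle M\rangle_T$ is a stopping time and $M_T=b_{\langle M\rangle_T}$. The variable $b_{\sigma^2}$ has law $\cN(0,\sigma^2)$ and is independent of $W$. Given $W$, the pair $(S_T,b_{\sigma^2})$ therefore couples the two laws in \eqref{wass}. By the It\^o isometry, the expectation in \eqref{wass} is at most
\[
\E\big[(b_{\langle M\rangle_T}-b_{\sigma^2})^2\big]=\E\big|\langle M\rangle_T-\sigma^2\big|\longrightarrow0 .
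\]
The last assertion follows because an $L^1$-convergent sequence has an almost surely convergent subsequence.
\end{proof}

\section{Moment formulas}\label{s3}

This section is routine and uses only that $g$ is bounded. It gives the usual Green function representation (compare \cite[Section II.5]{Per02}). We include a proof because the initial mass is infinite. Note that $|\nabla w|+|\Delta w|\leq Cw$, and that $P_sw\leq C_tw$ for $s\leq t$.

\begin{lemma}\label{lMild}
We have $\sup_{a\in\R^d}\E[X_t(w(\cdot-a))^2]\leq Ce^{Ct}$. For every Borel function $f$ with $f/w$ bounded,
\begin{equation}\label{mild}
X_t(f)=X_0(P_tf)+\int_0^t\!\!\int P_{t-s}f(x)\,N(ds,dx)+\sum_i\int_0^tX_s(e_iP_{t-s}f)\,dB^i_s ,
\end{equation}
and the two stochastic terms are square integrable and orthogonal.
\end{lemma}

\begin{proof}
By smooth cutoffs, \eqref{CMP} extends to all $f\in C^2$ with $(|f|+|\nabla f|+|\Delta f|)/w$ bounded. Here $N(f)$ is a local martingale, localized by the level-crossing times of $X_t(w)$. It is orthogonal to each $B^i$ in the filtration $(\cF_t)$, since $B^i$ is $\cG_0$-measurable. Thus $\xi_t=X_t(w(\cdot-a))$ has drift at most $C\xi_t$, and its quadratic variation grows at rate at most $\xi_t+\xi_t^2$. By It\^o's formula, $e^{-Ct}(1+\xi_t^2)$ is a positive local supermartingale for a suitable $C$. This proves the moment bound.

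For $f\in C_c^\infty$, put $f_s=P_{t-s}f$. Apply \eqref{CMP} to $f_{s_k}$ on each interval $[s_k,s_{k+1}]$ of a partition of $[0,t]$, and sum. The drift terms cancel as the mesh tends to zero, because $\partial_sf_s=-\frac12\Delta f_s$ and $X_r(\Delta f_s)$ is continuous in $(r,s)$. The stochastic terms converge in $L^2$ by the moment bound. This gives \eqref{mild}. Both of its sides are continuous in $L^2(\P)$ under bounded pointwise convergence of $f/w$, so the monotone class theorem gives the general case.
\end{proof}

Since $X_0(P_tf)=\lambda(f)$, we read off from \eqref{mild} that
\begin{equation}\label{mean}
\E X_t(f)=\lambda(f),\qquad \E[X_{t+h}(f)\mid\cF_t]=X_t(P_hf),
\end{equation}
and
\begin{equation}\label{var}
\Var X_t(f)=\int_0^t\Big\{\lambda\big((P_{t-s}f)^2\big)+\E\iint g(x,y)P_{t-s}f(x)P_{t-s}f(y)\,X_s(dx)X_s(dy)\Big\}\,ds .
\end{equation}

\section{Estimates of the second moments}\label{s4}

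\subsection{Proof of Lemma \ref{lCov}}\label{s4.1}

Put $\gamma=\alpha\wedge\frac52$, so that $2<\gamma<d$ and $\rho(z)\leq|z|^{-\gamma}\wedge1$. We have $P_r\rho\leq1$, and Brownian scaling gives $P_r\rho\leq r^{-\gamma/2}\big(1+\int_{|y|\leq1}|y|^{-\gamma}dy\big)$. Hence
\begin{equation}\label{heat}
\sup_{z}P_r\rho(z)\leq C(1+r)^{-\gamma/2},\qquad r\geq0 .
\end{equation}
Let $I,J$ range over the cubes $k+[0,1)^d$ with $k\in\mathbb Z^d$, and define
\[
A(t):=\sup_{s\leq t}\ \sup_I\ \E[X_s(I)^2].
\]
This is finite by Lemma \ref{lMild}.

For $r\geq1$, the functions $p_r$ and $\rho$ are controlled on a cube by any one point of it. Precisely, if $x,x'\in I$, $y,y'\in J$ and $a\in\R^d$, then
\[
p_r(x-a)\leq Cp_{2r}(x'-a),\qquad \rho(x-y)\leq C\rho(x'-y').
\]
The first bound follows from $|x'-a|^2\leq2|x-a|^2+2d$, and the second from $\rho(z)\asymp(1+|z|)^{-\alpha}$. Average over $(x',y')\in I\times J$, use $\E[X_s(I)X_s(J)]\leq A(t)$, and sum over $I,J$. For $s\leq t$ this gives
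\begin{align*}
&\E\iint\rho(x-y)\,p_r(x-a)\,p_r(y-a)\,X_s(dx)X_s(dy)\\
&\qquad\leq CA(t)\iint\rho(x'-y')\,p_{2r}(x'-a)\,p_{2r}(y'-a)\,dx'dy'=CA(t)\,P_{4r}\rho(0)\leq CA(t)\,r^{-\gamma/2}.
\end{align*}
Also $\lambda(p_r^2)=p_{2r}(0)\leq r^{-\gamma/2}$. Now suppose that $0\leq f\leq p_h(\cdot-a)$ for some $h\geq1$ and $a\in\R^d$. Then $0\leq P_{t-s}f\leq p_{h+t-s}(\cdot-a)$, so \eqref{var} and \eqref{weak} yield
\begin{equation}\label{key}
\Var X_t(f)\leq C\big(1+\eps A(t)\big)\int_h^\infty r^{-\gamma/2}\,dr\leq C\big(1+\eps A(t)\big)\,h^{1-\gamma/2}.
\end{equation}

We use \eqref{key} twice. First, $\mathbf 1_I\leq Cp_1(\cdot-a)$ for $a\in I$, and $\E X_s(I)=1$. Since $A$ is nondecreasing, \eqref{key} with $h=1$ gives
\[
A(t)\leq C_0\big(1+\eps A(t)\big)
\]
for some $C_0=C_0(d,\alpha)$. We require $c\leq1/(2C_0)$. As $A(t)$ is finite, it follows that $A(t)\leq2C_0$ for all $t$.

Second, $\phi\leq C_\phi p_1$, so $P_h\phi\leq C_\phi p_{1+h}$ for all $h\geq0$. By \eqref{mean}, the Cauchy--Schwarz inequality and \eqref{key},
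\[
\big|\Cov\big(X_t(\phi),X_{t+h}(\phi)\big)\big|=\big|\Cov\big(X_t(\phi),X_t(P_h\phi)\big)\big|\leq C_\phi(1+h)^{-(\gamma-2)/4}.
\]
This proves Lemma \ref{lCov} with $\delta=(\gamma-2)/4$, and completes the proof of Theorem \ref{tLLN}. \qed

\subsection{Proof of Lemma \ref{lBridge}}\label{s4.2}

The iterated integrals in \eqref{defu} are orthogonal, and $\sum_ie_i(x)e_i(y)=g(x,y)$ is bounded. So the series converges in $L^2(\P)$, and
\begin{align}
\E[u_t(x)^2]&=\sum_{n\geq0}\int_{D_n(t)}\Pi_{(x,x)}\Big[\phi(\beta_t)\phi(\tilde\beta_t)\prod_{j=1}^ng(\beta_{s_j},\tilde\beta_{s_j})\Big]d\bs\notag\\
&=\Pi_{(x,x)}\Big[\phi(\beta_t)\phi(\tilde\beta_t)\,e^{\int_0^tg(\beta_s,\tilde\beta_s)\,ds}\Big].\label{twopath}
\end{align}
Given $(\beta_t,\tilde\beta_t)$, the difference $\zeta=\beta-\tilde\beta$ is a bridge of Brownian motion run at speed $2$. For such a bridge, with any duration $t$ and any endpoints, $\zeta_s$ is Gaussian with variance $2s(t-s)/t\geq s\wedge(t-s)$ in each coordinate. By \eqref{heat},
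\[
E\int_0^t\eps\rho(\zeta_s)\,ds\leq C\eps\int_0^\infty(1+r)^{-\gamma/2}\,dr\leq\frac12 ,
\]
after decreasing $c(d,\alpha)$ if necessary. A bridge restarted at an intermediate time is again a bridge. Integrating out $s_n,\dots,s_1$ in turn, we get $E\int_{D_n(t)}\prod_j\eps\rho(\zeta_{s_j})\,d\bs\leq2^{-n}$. Summing over $n$ gives $E\exp\big(\eps\int_0^t\rho(\zeta_s)\,ds\big)\leq2$. By \eqref{weak}, the right side of \eqref{twopath} is therefore at most $2(P_t\phi(x))^2$. \qed

\section{Martingale representation of the occupation measure}\label{s5}

We prove Lemma \ref{lRep} by iterating \eqref{mild}. Fix $t>0$. For $\bs\in D_n(t)$, $\bi\in\N^n$ and $0\leq r\leq s_1$, set
\[
k_r^{\bs,\bi}:=P_{s_1-r}\,e_{i_1}P_{s_2-s_1}\,e_{i_2}\cdots e_{i_n}P_{t-s_n}\phi ,
\]
where each $e_i$ acts by multiplication. For $n=0$ we read $s_1=t$ and $k_r=P_{t-r}\phi$. Let $u^{(n)}$ be the $n$th term of the series \eqref{defu}. The Markov property of $\beta$ gives
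\begin{equation}\label{shift}
u^{(n)}_{t-r}(x,\theta_rW)=\sum_{\bi}\int_{r<s_1<\dots<s_n<t}k_r^{\bs,\bi}(x)\,dB^{\bi}_{\bs}.
\end{equation}

\medskip
\no{\it Step 1.} Apply \eqref{mild} to $X_t(\phi)$, then to the integrand $X_s(e_iP_{t-s}\phi)$, and so on. After $m$ steps,
\begin{equation}\label{iter}
X_t(\phi)=\sum_{n<m}\sum_{\bi}\int_{D_n(t)}\Big[\lambda(k_0^{\bs,\bi})+\int_0^{s_1}\!\!\int k_r^{\bs,\bi}(x)\,N(dr,dx)\Big]dB^{\bi}_{\bs}+R_m,
\end{equation}
where $R_m=\sum_{\bi}\int_{D_m(t)}X_{s_1}(k_{s_1}^{\bs,\bi})\,dB^{\bi}_{\bs}$. As in \eqref{twopath}, summing over $\bi$ produces $m$ factors of $g$, each of modulus at most $1$. Hence
\[
\sum_{\bi}k_{s_1}^{\bs,\bi}(x)\,k_{s_1}^{\bs,\bi}(y)\leq P_{t-s_1}\phi(x)\,P_{t-s_1}\phi(y).
\]
By the It\^o isometry, \eqref{mean} and Jensen's inequality,
\[
\E R_m^2\leq\int_{D_m(t)}\E\big[X_{s_1}(P_{t-s_1}\phi)^2\big]d\bs\leq\frac{t^m}{m!}\,\E[X_t(\phi)^2]\longrightarrow0 .
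\]

\medskip
\no{\it Step 2.} For $n\geq1$ we claim that
\begin{equation}\label{fubini}
\sum_{\bi}\int_{D_n(t)}\Big[\int_0^{s_1}\!\!\int k_r^{\bs,\bi}(x)\,N(dr,dx)\Big]dB^{\bi}_{\bs}
=\int_0^t\!\!\int\Big[\sum_{\bi}\int_{r<s_1<\dots<s_n<t}k_r^{\bs,\bi}(x)\,dB^{\bi}_{\bs}\Big]N(dr,dx).
\end{equation}
The left side is computed in $(\cF_t)$ and the outer integral on the right in $(\cG_t)$, so this needs an argument.

Let $k$ be an arbitrary deterministic kernel on $\{0<r<s_1<\dots<s_n<t\}\times\R^d\times\N^n$ with $\sum_{\bi}\int k^2\,dr\,d\bs\,dx<\infty$. Both sides of \eqref{fubini} are linear in $k$ and have this quantity as their second moment. On the left this follows from the It\^o isometry and $\E X_r=\lambda$. On the right it follows from \eqref{iso}, because the inner integral is a function of $(r,x,\theta_rW)$. It therefore suffices to check \eqref{fubini} on a set of kernels with dense span. Take
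\[
k_r^{\bs,\bi}(x)=\mathbf 1_{(a_0,b_0]}(r)f(x)\prod_{j=1}^n\mathbf 1_{(a_j,b_j]}(s_j)\mathbf 1_{\{i_j=l_j\}},
\]
with $f\in C_c^2$, $l_j\in\N$ and $0\leq a_0<b_0\leq a_1<b_1\leq\dots\leq a_n<b_n\leq t$. Then both sides equal
\[
\big(N_{b_0}(f)-N_{a_0}(f)\big)\prod_{j=1}^n\big(B^{l_j}_{b_j}-B^{l_j}_{a_j}\big).
\]
On the right we used that the Brownian increments are $\cG_0$-measurable, so they factor out of the $N$-integral. This proves \eqref{fubini}.

\medskip
\no{\it Step 3.} By \eqref{shift} and Lemma \ref{lBridge}, our kernel has finite squared norm $\int_0^t\|u^{(n)}_r\|_2^2\,dr$. So the $n$th term of \eqref{iter} equals
\[
\lambda(u_t^{(n)})+\int_0^t\!\!\int u^{(n)}_{t-r}(x,\theta_rW)\,N(dr,dx).
\]
Every tail of the series for $u_r(x)$ has $L^2(\P)$-norm at most $\sqrt2\,P_r\phi(x)$. Dominated convergence and \eqref{iso} let us send $m\to\infty$, and we obtain
\[
X_t(\phi)=\lambda(u_t)+\int_0^t\!\!\int u_{t-r}(x,\theta_rW)\,N(dr,dx).
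\]
Now integrate over $t\in[0,T]$. The $N$-integral is a linear isometry by \eqref{iso}, so it commutes with the Bochner integral in $t$. Since $\int_r^Tu_{t-r}\,dt=V_{T-r}$, Lemma \ref{lRep} follows. \qed

\medskip
The $N$-integral has mean zero given $\cG_0$, which proves the first identity in \eqref{condmean}. If $X_0=\delta_z$, Section \ref{s3} and the three steps above apply with the mean measure $dx$ of $X_r$ replaced by $p_r(x-z)\,dx$. This gives the second identity, which we use only to match our notation with \cite{FHX}.

\section{Convergence of the quadratic variation}\label{s6}

\begin{proof}[Proof of Lemma \ref{lErg}]
By \eqref{indep}, the time average is a linear contraction from $\mathbb L^1$ to $L^1(\P)$ for every $T$, and so is $H\mapsto\E\lambda(H)$. It is therefore enough to treat a family with dense span. We take $H(x,W)=\psi(x)F(W)$, where $\psi\in C_c^+$ and $F$ is bounded and depends only on $W$ up to some time $L$.

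If $F$ is constant, the claim follows from \eqref{L2}. So we may assume $\E F=0$. The variables $\eta_s=X_s(\psi)F(\theta_sW)$ are bounded in $L^2(\P)$ by Lemma \ref{lCov}. If $t\geq s+L$, then $\eta_sX_t(\psi)$ is $\cF_t$-measurable, while $F(\theta_tW)$ is centered and independent of $\cF_t$. Hence $\E[\eta_s\eta_t]=0$, and
\[
\E\Big[\Big(\frac1T\int_0^T\eta_s\,ds\Big)^2\Big]\leq\frac{2L}{T}\,\sup_s\E\eta_s^2\longrightarrow0 .\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{tCLT}.

\section{Proof of Proposition \ref{pRandom}}\label{s7}

\begin{proof}
Each $e_i$ is continuous, since $|e_i(x)-e_i(y)|^2\leq g(x,x)-2g(x,y)+g(y,y)$. After relabeling, and changing the signs of $e_1$ and $B^1$ if needed, we may assume that $e_1\geq\ell>0$ on an open ball $U$. For $a>0$ consider the probability density
\[
\mathcal E_a:=e^{aB^1_1-a^2/2}=\sum_{n\geq0}a^n\int_{D_n(1)}dB^1_{s_1}\cdots dB^1_{s_n}.
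\]
Pairing this series with \eqref{defu} gives
\[
\E[\mathcal E_a\,u_t(x)]=\Pi_x\Big[\phi(\beta_t)\exp\Big(a\int_0^{t\wedge1}e_1(\beta_s)\,ds\Big)\Big]\geq0 .
\]
Suppose that $\sigma(W,\phi)\leq K$ almost surely. Then $\int_UV_\infty\,dx\leq K\lambda(U)^{1/2}$ by the Cauchy--Schwarz inequality, and so
\[
K\lambda(U)^{1/2}\geq\E\Big[\mathcal E_a\int_UV_\infty(x)\,dx\Big]\geq e^{a\ell}\int_U\int_1^2\Pi_x\big[\phi(\beta_t);\ \beta_s\in U\text{ for all }s\leq1\big]\,dt\,dx .
\]
The double integral is positive and does not depend on $a$. Letting $a\to\infty$ gives a contradiction.
\end{proof}

\begin{remark}\label{rForward}
In \cite{FHX}, the symbol $V_1^\phi$ denotes both the conditional mean \eqref{condmean} and the solution of the forward equation
\[
dv_t(x)=\big(\phi(x)+\tfrac12\Delta v_t(x)\big)\,dt+v_t(x)\,W(dt,x),\qquad v_0=0 .
\]
Iterating the mild form of this equation and comparing with \eqref{defu} shows that $v_t=V_t(\cdot,\widehat W^t)$, where $\widehat W^t_s=W_t-W_{t-s}$ for $s\leq t$. So $v_t$ and $V_t$ have the same law for each fixed $t$; the corresponding fact for the log-Laplace equation is recorded in \cite[Section 2]{HXX}. As processes they differ, and the monotonicity of $V_t$ in $t$, which \cite{FHX} uses to obtain the limiting variance, does not pass to $v_t$.

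Reading $V_1^\phi$ as $v$ does not rescue the random variance. Put $\Sigma_t(W)=\lambda(V_t^2)$. Then $\lambda(v_t^2)=\Sigma_t(\widehat W^t)$, while $\lambda(v_{2t}^2)-\Sigma_t(\widehat W^{2t})\to0$ in $L^1(\P)$. The variables $\Sigma_t(\widehat W^t)$ and $\Sigma_t(\widehat W^{2t})$ depend on the increments of $W$ over $[0,t]$ and $[t,2t]$ respectively. Hence $\lambda(v_{2t}^2)-\lambda(v_t^2)$ converges in law to the difference of two independent copies of $\sigma(W,\phi)^2$. Under the hypotheses of Proposition \ref{pRandom}, it follows that $\lambda(v_t^2)$ has no limit, even in probability.

The quantity that actually enters the Laplace transform in \cite[Section 2.2]{FHX} is the average $T^{-1}\int_0^T\lambda(v_t^2)\,dt$. Approximating $\lambda(v_t^2)$ by the stationary $L$-dependent process $\Sigma_L(\widehat W^t)$, $t\geq L$, shows that this average tends to $\sigma(\phi)^2$ in $L^1(\P)$. This agrees with Theorem \ref{tCLT}.
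\end{remark}

\end{document}
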